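\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{asA}{Assumption A}
\newtheorem*{asB}{Assumption B}
\newtheorem*{conR}{Condition R}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Dynamic Panel Binary Choice with Time Effects and Bounded Covariates:\\ Identification and the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper studies the distribution-free binary choice panel model with fixed effects, a lagged dependent variable and time effects. Dobronyi, Ouyang and Yang (2023) identify this model at infinity and estimate it at a rate slower than $n^{-1/3}$. I use instead two moment equalities that hold at finite values of the covariates. With three periods after the initial one, they identify the coefficients under a rank condition that holds generically. The resulting estimator converges at the rate $n^{-(s+1)/(2s+4)}$, where $s$ measures smoothness, whatever the number of covariates. This rate is $n^{-1/3}$ under Lipschitz conditions, and it is minimax optimal. The undersmoothed estimator is asymptotically normal. Without a rank condition, three periods do not suffice for identification, even when the continuous covariate has full support. With five periods, local identification needs no such condition.
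\end{abstract}

\section{Introduction}

This paper concerns identification and optimal estimation in binary choice panels with fixed effects, state dependence and time effects. Each of $n$ individuals is observed in periods $0,\dots,T$, and for $t\ge1$
\begin{equation}\label{model}
y_{it}=\one\{\alpha_i+\gamma y_{it-1}+x_{it}'\beta+z_{it}\ge\epsilon_{it}\}.
\end{equation}
The fixed effect $\alpha_i$ may depend on the covariates and on $y_{i0}$. The vector $x_{it}$ may contain discrete variables, trends and time dummies. The covariate $z_{it}$ is continuous, and its coefficient is normalized to one. Given $\alpha_i$, the errors are i.i.d.\ with an unknown distribution that may depend on $\alpha_i$. The target is $\theta=(\gamma,\beta)$, with $T$ fixed and $n\to\infty$.

With logistic errors, $\theta$ can be estimated at the parametric rate (Honor\'e and Weidner, 2025). Without a distributional assumption, Honor\'e and Kyriazidou (2000, HK) extend Manski (1987) by matching every covariate across two periods. This excludes time effects, and the rate of convergence falls with the number of covariates (Seo and Otsu, 2018). Ouyang and Yang (2022) match a single index, but they need $T\ge4$ and covariates that are i.i.d.\ or exchangeable given $\alpha_i$. Dobronyi, Ouyang and Yang (2023, DOY) allow time effects with $T=3$ by letting $z_{i2}$ diverge. Their estimator has a non-Gaussian limit, and its rate is unknown, depends on tails, and is always slower than $n^{-1/3}$.

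Other work allows partial identification. Honor\'e and Tamer (2006) give examples in which identification fails when matching is impossible. Khan, Ponomareva and Tamer (2023) and Gao and Wang (2024) derive sharp identified sets under the weaker assumption of stationary errors, and the former also give sufficient conditions for point identification. Zhu (2025) treats bounded covariates in the static model.

This paper strengthens the identification and distribution theorems of DOY (their Theorems 2.1 and 4.2) and establishes the limits of such improvements.
\begin{enumerate}
\item With $T=3$ and bounded covariates, $\theta$ is identified under a rank condition. The condition holds under explicit primitive assumptions, and it holds generically with arbitrary time effects (Theorem \ref{T:id}).
\item A kernel GMM estimator attains the dimension-free rate $n^{-(s+1)/(2s+4)}$ and allows normal inference (Theorem \ref{T:rate}). It is faster than the DOY estimator whenever $s\ge1$. No estimator has a better rate (Theorem \ref{T:lower}).
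\item With $T=3$, the moment equalities used here are locally sharp, and they can have a continuum of solutions (Theorem \ref{T:sharp}). Full support does not restore identification. In particular, Theorem 2.1 of DOY needs an additional assumption (Theorem \ref{T:full}).
\item With $T=5$, $\theta$ is locally identified with arbitrary time effects, bounded covariates, and no rank condition on the unobservables (Theorem \ref{T:five}).
\end{enumerate}
My assumptions and those of DOY are not nested. I drop their unbounded support and their tail conditions. I add smoothness, and I require the changes in $z_{it}$ to have a positive density on a bounded set.

Several ideas are borrowed. The choice histories compared below are those of HK. The sign restriction in Lemma \ref{L:key} has the multi-index single-crossing form of Gao and Li (2026) and Chen, Gao and Wen (2025). Kernel weighting of an estimated index follows Kyriazidou (1997). The negative results build on the convex hull arguments of Johnson (2004) and Chamberlain (2010). Chen and Gao (2025) study in general how minimax rates depend on the codimension of a thin set.

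Section \ref{S:id} treats identification, Section \ref{S:est} defines the estimator, and Section \ref{S:asy} gives its asymptotic properties. Section \ref{S:con} concludes. The appendices contain the proofs.

\begin{notation}
I drop the index $i$ when possible and write $\xi_{ts}=\xi_t-\xi_s$ for covariates and indices. For $s>0$, the H\"older norm $\|g\|_s$ is the sum of the sup norms of the derivatives of $g$ of order at most $\lceil s\rceil-1$ and the H\"older constants, with exponent $s+1-\lceil s\rceil$, of those of highest order. The divided difference of $G$ is $G[a,a']=\int_0^1G'(a+\tau(a'-a))\,d\tau$. The letter $C$ denotes finite constants.
\end{notation}

\section{Identification}\label{S:id}

Let $T=3$ until Section \ref{S:five}. Put $w_t=x_t'\beta+z_t$ and $\bar w=w_1+\gamma y_0$. Call $G=G_\alpha=F_{\epsilon|\alpha}(\alpha+\cdot)$ the individual's \emph{type}, and write $g=G'$. Any type $G$ can be attached to an unused value $a$ of $\alpha$ by setting $F_{\epsilon|\alpha=a}=G(\cdot-a)$. Given the type, the probabilities of choosing 1 in periods 1, 2 and 3 are
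\[
p=G(\bar w),\qquad q_j=G(w_2+\gamma j),\qquad r_j=G(w_3+\gamma j),
\]
where $j$ is the previous choice. Let $r_{j1}=r_j$ and $r_{j0}=1-r_j$, and let $P_{y_1y_2y_3}$ be the probability of a history given the type. For $d\in\{0,1\}$, consider
\[
D_d=P_{01d}-P_{10d}=(1-p)q_0r_{1d}-p(1-q_1)r_{0d}.
\]
This is the conditional mean of $Y_d=(y_2-y_1)\one\{y_3=d\}$. Define
\[
W=(y_0,x_1,\dots,x_T,z_1),\quad Z=\binom{z_{31}}{z_{23}},\quad
J_d=\begin{pmatrix}d-y_0&x_{31}'\\0&x_{23}'\end{pmatrix},\quad U_d(\vartheta)=Z+J_d\vartheta .
\]
Then $U_d(\theta)=(u_d,v)'$, where $u_d=w_3+\gamma d-\bar w$ and $v=w_2-w_3$.

\begin{lemma}\label{L:key}
For every type,
\begin{equation}\label{key}
D_d=r_{1-d,d}(r_d-p)+(1-p)r_{1d}(q_0-r_0)+p\,r_{0d}(q_1-r_1).
\end{equation}
Hence $D_d\ge0$ if $u_d,v\ge0$, and $D_d\le0$ if $u_d,v\le0$. If $g$ is continuous and positive, then $D_d=k_d'U_d(\theta)$, where $k_d$ has the positive entries
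\[
k_{d1}=r_{1-d,d}\,G[\bar w,w_3+\gamma d],\qquad
k_{d2}=(1-p)r_{1d}\,G[w_2,w_3]+p\,r_{0d}\,G[w_2+\gamma,w_3+\gamma].
\]
\end{lemma}
\begin{proof}
Expand the right side of \eqref{key}. The difference $r_d-p$ has the sign of $u_d$, and each $q_j-r_j$ has the sign of $v$.
\end{proof}

Thus $Y_d$ has mean zero at the point $Z=-J_d\theta$, for every type. This point is finite. Only $z$ has to move to reach it, whatever $x$ contains.

\begin{asA}\leavevmode
\begin{enumerate}
\item[A1] Given $\alpha$, the errors $\epsilon_1,\dots,\epsilon_T$ are i.i.d.\ with a continuous, strictly increasing CDF, and are independent of $y_0$ and the covariates.
\item[A2] $\theta$ is interior to a compact convex set $\Theta\subset\mathbb R^\ell$. The vector $W$ is bounded, and $\E[x_{31}x_{31}'+x_{23}x_{23}']$ is nonsingular.
\item[A3] A bounded open convex set $\Z\subset\mathbb R^2$ contains a ball of fixed radius around $-J_d\vartheta$ for all $W$, $d$ and $\vartheta\in\Theta$. Given $W$, $Z$ has a positive density $f(\cdot|W)$ on $\Z$.
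\item[A4] Given $W$ and $Z=\zeta\in\Z$, $\alpha$ has a density $\pi(\alpha|W,\zeta)$ with respect to a $\sigma$-finite measure $\mu$. Each $g_\alpha$ is positive. For some $s>0$ and $L<\infty$, with norms in $\zeta$ taken on $\Z$,
\[
\|g_\alpha\|_s\le L,\qquad \|f(\cdot|W)\|_s\le L,\qquad \int\|\pi(\alpha|W,\cdot)\|_s\,d\mu\le L .
\]
\end{enumerate}
\end{asA}

Assumption A1 is the error structure of HK and DOY. Selection on $W$ preserves it, so $W$ can be made bounded by trimming. Assumption A2 allows a full set of time dummies. Nothing is assumed about $Z$ outside $\Z$.

A \emph{structure} consists of a coefficient vector, a joint law for $\alpha$, $y_0$ and the covariates, and the error distributions. Let $\Theta_I$ be the set of $\vartheta\in\Theta$ for which some structure satisfying A1 generates the observed distribution. Put $\kappa_d(W,\zeta)=\int k_d\,\pi\,d\mu$. Then
\[
\Delta_d(W,\zeta):=\E[Y_d|W,Z=\zeta]=\kappa_d(W,\zeta)'(\zeta+J_d\theta)
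\]
is continuous in $\zeta$ and is determined by the data. The moment equalities are
\begin{equation}\label{mom}
\Delta_d(W,-J_d\vartheta)=0\quad\text{a.s.},\qquad d=0,1 .
\end{equation}

\begin{conR}
(R1) $\theta$ is the only solution of \eqref{mom} in $\Theta$. (R2) No $e\ne0$ satisfies $\kappa_d(W,-J_d\theta)'J_de=0$ a.s.\ for both $d$.
\end{conR}

Condition R2 is the usual full rank condition on the derivative of \eqref{mom}. Both parts are statements about the observed distribution.

\begin{theorem}\label{T:id}
Suppose Assumption A holds. Every $\vartheta\in\Theta_I$ satisfies \eqref{mom}, so $\theta$ is identified under R1. It is also identified whenever $\gamma=0$. Moreover:
\begin{enumerate}
\item[(i)] Condition R holds if $P\{(x_{31}'b)(x_{23}'b)\ge0,\ x_{21}'b\ne0\}>0$ for every $b\ne0$.
\item[(ii)] Let $\gamma\ne0$, let $\alpha$ be bounded, and let the errors be independent of $\alpha$ with a strictly log-concave density. There is a finite $\bar z$ such that Condition R holds if $\{|z_1|\le1\}$ and $\{z_1>\bar z\}$ both have positive probability given $(y_0,x_1,x_2,x_3)$. The value $\bar z$ depends only on $\theta$, $\Z$, the error density, and the bounds on $\alpha$ and $x$.
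\item[(iii)] Let $\gamma\ne0$ and let $z_1$ have no atoms. There are two types $G^1,G^2$ and an integer $N$ with the following property. If these types are mixed into the population with relative weights $\sum_{l=1}^N\lambda_{jl}e^{lz_1}$, $j=1,2$, then Condition R holds for Lebesgue-almost every $\lambda\in(0,\infty)^{2N}$. Condition R is also preserved by uniformly small changes of $\pi$ in total variation.
\end{enumerate}
\end{theorem}

Part (i) places no further restriction on the unobservables. It holds if the support of $(x_{31},x_{23})$ contains a neighborhood of zero. It also holds if $(x_1,x_2,x_3)$ is exchangeable, because the middle value of $x_t'b$ then falls in period 3 with positive probability. Parts (ii) and (iii) allow arbitrary time effects. Part (ii) covers normal and logistic errors with bounded $z$, and part (iii) says that Condition R is generic.

\subsection{The limits of three periods}

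Collect ten functions of the type in
\[
\varphi=(1,P_{001},P_{010},P_{011},P_{110},P_{111},k_0',k_1')'.
\]
Call a structure satisfying Assumption A \emph{rich} if $\gamma\ne0$, $Z\in\Z$ a.s., $\sup_\alpha\|g_\alpha\|_{s+1}<\infty$, and the smallest eigenvalue of $\int\varphi\varphi'\pi\,d\mu$ is bounded away from zero over $W$ and $\zeta\in\Z$. By Lemma \ref{L:ind} below, the eigenvalue condition can always be obtained by mixing in an arbitrarily small fraction of finitely many types.

\begin{theorem}\label{T:sharp}
Suppose the structure is rich and $s>1$. In some neighborhood of $\theta$, the set $\Theta_I$ coincides with the solution set of \eqref{mom}. Each such solution is the coefficient of an observationally equivalent structure that has the same $F_{\epsilon|\alpha}$ and satisfies Assumption A with smoothness $s-1$. There is a rich structure with $x_t=\one\{t=3\}$ for which $\Theta_I$ contains a line segment.
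\end{theorem}

One might hope that unbounded support removes the need for a rank condition. It does not.

\begin{theorem}\label{T:full}
Let $y_0$ be a fair coin and $z_1,z_2,z_3$ be standard normal. Let $x_1=x_2=0$, and let $x_3$ be either the constant 1 or uniform on $[1,2]$, with all these variables independent. There are two structures, with $(\gamma,\beta)=(1,0)$ and $(\gamma,\beta)=(1,1/3)$, that satisfy Assumptions A1--A5 of DOY and generate the same observed distribution.
\end{theorem}

The argument of DOY lets $z_2$ diverge with $\alpha$ held fixed. In this example the distribution of types moves with $z_2$. The bounds on $\alpha$ and on the error tails in their Assumption C5, which they impose only for the limiting distribution, exclude the example.

\subsection{Five periods}\label{S:five}

Now let $T=5$ and $Z=(z_{21},z_{32},z_{43},z_{54})$. Given $W$, three values of $Z$ are defined by
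\begin{align*}
S_d&:\quad \bar w=w_2+\gamma d,\quad w_2=w_3=w_4=w_5\qquad(d=0,1),\\
S_*&:\quad \bar w=w_2+\gamma,\quad w_2=w_3=w_4=w_5-\gamma .
\end{align*}
At $S_*$ there is a moment equality of a different kind from \eqref{mom}. For every type,
\begin{equation}\label{new}
P_{10101}-P_{11001}-P_{1011\bullet}+P_{1110\bullet}=0,
\end{equation}
where $\bullet$ denotes summation over $y_5$.

\begin{theorem}\label{T:five}
Let $T=5$. Consider the structures that satisfy A1 and in which the law of $\alpha$ given $W$ and $Z=\zeta$ is continuous in $\zeta$ in total variation. Suppose that in the true structure:
\begin{enumerate}
\item[(a)] the densities $g_\alpha$ are positive, continuous and uniformly bounded;
\item[(b)] no $b\ne0$ satisfies $x_1'b=\dots=x_5'b$ a.s.;
\item[(c)] given $W$, $Z$ has a positive density near each of $S_0$, $S_1$ and $S_*$.
\end{enumerate}
Then some neighborhood of $\theta$ contains no other observationally equivalent coefficient vector.
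\end{theorem}

By Theorem \ref{T:sharp}, the corresponding statement for $T=3$ is false.

\section{Estimation}\label{S:est}

Return to $T=3$. Choose instruments $\psi(W)$, a kernel $K$ on $\mathbb R^2$, a bandwidth $h$, and a fixed positive definite matrix $\Omega$. Let $\hat m$ stack
\[
\hat m_d(\vartheta)=\frac1{nh^2}\sum_{i=1}^n\psi(W_i)\,Y_{di}\,K\!\left(\frac{U_{di}(\vartheta)}h\right),\qquad d=0,1,
\]
and let $\hat\theta_n$ minimize $\hat m(\vartheta)'\Omega\,\hat m(\vartheta)$ over $\Theta$. The criterion is smooth, and the kernel is two-dimensional however many covariates there are.

The population moment is $m(\vartheta)=M(\vartheta)(\theta-\vartheta)$, where $M$ stacks
\[
M_d(\vartheta)=\E\big[\psi(W)\,f(-J_d\vartheta|W)\,\kappa_d(W,-J_d\vartheta)'J_d\big].
\]

\begin{asB}\leavevmode
\begin{enumerate}
\item[B1] The observations are i.i.d.
\item[B2] $K$ is twice continuously differentiable, is supported in the unit ball, integrates to one, and has vanishing moments of orders $1,\dots,\lceil s\rceil$.
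\item[B3] $\psi$ is bounded and $\E[\psi\psi']$ is nonsingular.
\item[B4] For some $c_0>0$, $\|m(\vartheta)\|\ge c_0\|\vartheta-\theta\|$ on $\Theta$.
\end{enumerate}
\end{asB}

\begin{lemma}\label{L:inst}
Under Assumption A and Condition R, B3 and B4 hold when $\psi$ is a basis for the polynomials in $W$ up to a sufficiently high degree.
\end{lemma}

\section{Asymptotic Properties}\label{S:asy}

\subsection{Rate and asymptotic distribution}

Let $\mathcal P$ be the class of structures satisfying Assumptions A and B with given $\Theta$, $\Z$, $s$, $L$, $\psi$, $c_0$ and given bounds in A2 and A3. Put $\rho_n=n^{-(s+1)/(2s+4)}$ and $M=M(\theta)$. Let $\Sigma$ and $\hat\Sigma(\vartheta)$ be block diagonal, with blocks
\begin{align*}
\Sigma_d&=\E\big[\psi\psi'\,f(-J_d\theta|W)\,P(Y_d\ne0|W,Z=-J_d\theta)\big]\textstyle\int K^2,\\
\hat\Sigma_d(\vartheta)&=\frac1{nh^2}\sum_{i=1}^n\psi(W_i)\psi(W_i)'\,Y_{di}^2\,K^2(U_{di}(\vartheta)/h).
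\end{align*}

\begin{theorem}\label{T:rate}
Suppose Assumptions A and B hold.
\begin{enumerate}
\item[(i)] If $h=n^{-1/(2s+4)}$, then $\hat\theta_n-\theta=O_p(\rho_n)$ uniformly over $\mathcal P$.
\item[(ii)] If $nh^4/\log n\to\infty$ and $nh^{2s+4}\to0$, then
\[
\sqrt{nh^2}\,(\hat\theta_n-\theta)\overset d\to N\big(0,\,(M'\Omega M)^{-1}M'\Omega\Sigma\Omega M(M'\Omega M)^{-1}\big).
\]
The matrices $-\partial\hat m(\hat\theta_n)/\partial\vartheta'$ and $\hat\Sigma(\hat\theta_n)$ are consistent for $M$ and $\Sigma$.
\item[(iii)] For the bandwidths in (ii), and without B4,
$nh^2\,\hat m(\theta)'\hat\Sigma(\theta)^{-1}\hat m(\theta)\overset d\to\chi^2_{2\dim\psi}$.
\end{enumerate}
\end{theorem}

With $s=1$ and a symmetric kernel, the rate is $n^{-1/3}$. It approaches $n^{-1/2}$ as $s$ grows. As $s\to0$ it approaches $n^{-1/4}$, the rate DOY obtain when $z$ and $\epsilon$ have the same tails.

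Part (iii) gives confidence sets that remain valid when Condition R fails. This matters at $\gamma=0$ with a dummy for period 3, where $\theta$ is identified but R2 fails.

\subsection{Optimality}

\begin{theorem}\label{T:lower}
Suppose $\mathcal P$ contains a rich structure for which the bound on $\pi$ in A4 and the bound in B4 hold with better constants than $L$ and $c_0$. For every unit vector $e$ there is $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\tilde\theta_n}\ \sup_{\mathcal P}\ P\big(|e'(\tilde\theta_n-\theta)|\ge c\rho_n\big)\ge\tfrac14,
\]
where the infimum is over all estimators. The bound continues to hold if $F_{\epsilon|\alpha}$ and the law of $(W,Z)$ are known to be those of the rich structure.
\end{theorem}

By Theorem \ref{T:id} and Lemmas \ref{L:inst} and \ref{L:ind}, the hypothesis is met for suitable $\psi$, large $L$ and small $c_0$. Hence $\rho_n$ is the minimax rate for every coefficient, including $\gamma$.

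\section{Conclusions}\label{S:con}

Time effects and state dependence can be identified from bounded covariates and estimated at a known, optimal, dimension-free rate with normal inference. With $T=3$, identification is generic but not universal, and full support does not change this. With $T=5$, local identification is universal under the regularity conditions of Theorem \ref{T:five}.

Several questions remain. I have not determined whether some fixed $T$ gives \emph{global} identification for every structure, or whether $T=4$ suffices locally. The lower bound is proved for $T=3$ and bounded covariates. The finite-sample behavior of the estimator and the choice of $h$ are not studied here.

\section*{References}
{\small\parindent0pt\parskip2pt
Chamberlain, G. (2010). Binary response models for panel data: identification and information. \emph{Econometrica} 78.

Chen, X. and W. Y. Gao (2025). Thin sets are not equally thin: minimax learning of submanifold integrals. arXiv:2507.12673.

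Chen, X., W. Y. Gao and L. Wen (2025). ReLU-based and DNN-based generalized maximum score estimators. arXiv:2511.19121.

Dobronyi, C. R., F. Ouyang and T. T. Yang (2023). Revisiting panel data discrete choice models with lagged dependent variables. arXiv:2301.09379.

Gao, W. Y. and M. Li (2026). Identification of semiparametric panel multinomial choice models with infinite-dimensional fixed effects. \emph{Review of Economics and Statistics}.

Gao, W. Y. and R. Wang (2024). Identification in nonlinear dynamic panel models under partial stationarity. arXiv:2401.00264.

Honor\'e, B. E. and E. Kyriazidou (2000). Panel data discrete choice models with lagged dependent variables. \emph{Econometrica} 68.

Honor\'e, B. E. and E. Tamer (2006). Bounds on parameters in panel dynamic discrete choice models. \emph{Econometrica} 74.

Honor\'e, B. E. and M. Weidner (2025). Moment conditions for dynamic panel logit models with fixed effects. arXiv:2005.05942.

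Johnson, E. G. (2004). Identification in discrete choice models with fixed effects. Working paper, Bureau of Labor Statistics.

Khan, S., M. Ponomareva and E. Tamer (2023). Identification of dynamic binary response models. \emph{Journal of Econometrics} 237.

Kyriazidou, E. (1997). Estimation of a panel data sample selection model. \emph{Econometrica} 65.

Manski, C. F. (1987). Semiparametric analysis of random effects linear models from binary panel data. \emph{Econometrica} 55.

Ouyang, F. and T. T. Yang (2022). Semiparametric estimation of dynamic binary choice panel data models. arXiv:2202.12062.

Seo, M. H. and T. Otsu (2018). Local M-estimation with discontinuous criterion for dependent and limited observations. \emph{Annals of Statistics} 46.

Zhu, Y. (2025). New possibilities in identification of binary choice models with fixed effects. arXiv:2206.10475.
}

\appendix
\section{Proofs of Theorems \ref{T:id} and \ref{T:five} (Identification)}

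H\"older norms are submultiplicative up to a constant, and the arguments of $G$ are affine in $\zeta$. By A4, the norms $\|k_d\|_s$, $\|\kappa_d\|_s$ and $\|f\kappa_d\|_s$ are therefore uniformly bounded. On the compact set $\mathcal E=\{(\tau,e):\tau\ge0,\ \|e\|=1,\ \theta+\tau e\in\Theta\}$ define
\[
\chi_d(W;\tau,e)=\kappa_d\big(W,-J_d(\theta+\tau e)\big)'J_de .
\]
This function is H\"older of order $s\wedge1$ in $(\tau,e)$, uniformly in $W$. Also $\Delta_d(W,-J_d(\theta+\tau e))=-\tau\chi_d$. So Condition R says that at every point of $\mathcal E$, at least one of $\chi_0,\chi_1$ is nonzero in $L^2$. Write $e=(c,b)$.

\begin{proof}[Proof of Theorem \ref{T:id}]
\emph{The equalities.} Let $\vartheta\in\Theta_I$, and apply Lemma \ref{L:key} to the structure with coefficient $\vartheta$. For almost every $W$, we get $\Delta_d\ge0$ a.e.\ on the part of $\Z$ where both entries of $\zeta+J_d\vartheta$ are positive, and $\Delta_d\le0$ a.e.\ where both are negative. The common vertex $-J_d\vartheta$ lies in the open set $\Z$. Continuity of $\Delta_d$ gives \eqref{mom}.

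\emph{The case $\gamma=0$.} Here $D_d=(q_0-p)r_{0d}$ has the sign of $w_{21}$. For $\vartheta=(\tilde\gamma,\tilde\beta)\in\Theta_I$, \eqref{mom} gives $x_{21}'(\beta-\tilde\beta)=\tilde\gamma(d-y_0)$ for both $d$. Hence $\tilde\gamma=0$ and $x_{21}'(\beta-\tilde\beta)=0$. Both structures are then static, so $\E[y_2-y_3|W,Z]$ has the sign of both $z_{23}+x_{23}'\beta$ and $z_{23}+x_{23}'\tilde\beta$. By A3, $x_{23}'(\beta-\tilde\beta)=0$, and A2 gives $\tilde\beta=\beta$.

\emph{Part (i).} The entries of $\kappa_d$ are positive. So $\chi_d\ne0$ whenever $J_de$ is nonzero and its entries do not have opposite signs. If $b=0$, this occurs for $d\ne y_0$. If $b\ne0$, it occurs for $d=y_0$ on the event in (i).

\emph{A reduction for (ii) and (iii).} If $J_1e=0$ a.s., then $J_0e=(-c,0)'$, and $c\ne0$ by A2. Then $\chi_0\ne0$. It remains to treat directions with $P(J_1e\ne0)>0$.

Let $G=F(\alpha+\cdot)$, where $F$ has a strictly log-concave density. Put $\Lambda=\log\{G/(1-G)\}$ and $H(w)=\log G(w+\gamma)-\log G(w)$. Then
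\[
\log(P_{011}/P_{101})=\Lambda(w_2+\gamma)-\Lambda(\bar w)+H(w_3)-H(w_2).
\]
Since $w_2+\gamma-\bar w=u_1+v$, it follows that
\[
D_1=\omega\,\{u_1+(1-\varrho)v\},\qquad \varrho=H[w_2,w_3]\big/\Lambda[\bar w,w_2+\gamma],
\]
with $\omega$ positive and continuous. By log-concavity, $F'/F$ decreases strictly to zero and $F'/(1-F)$ increases. So $\varrho$ is continuous, has the sign of $-\gamma$, and tends to zero as $\min_t(\alpha+w_t)\to\infty$. At $\zeta=-J_1(\theta+\tau e)$ we obtain
\begin{equation}\label{slope}
k_1'J_1e=\omega\,(1,\,1-\varrho)J_1e .
\end{equation}
For $\tau>0$ this follows by dividing $D_1$ by $-\tau$, and for $\tau=0$ by continuity. If $J_1e\ne0$, the right side vanishes for at most one value of $\varrho$.

\emph{Part (ii).} Averaging \eqref{slope} over $\alpha$ gives the same formula for $\chi_1$, with $\varrho$ replaced by a weighted mean $\bar\varrho$. On $\{|z_1|\le1\}$, compactness gives $|\bar\varrho|\ge c_1>0$. Choose $\bar z$ so that $|\bar\varrho|\le c_1/2$ on $\{z_1>\bar z\}$. The vector $J_1e$ does not depend on $z_1$. Where it is nonzero, $\chi_1$ cannot vanish on both events.

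\emph{Part (iii).} Let $G^1$ be the logistic CDF. Let $G^2$ be a translate of it, far enough to the left that its $|\varrho|$ is smaller than that of $G^1$ for all $W$ and all points of $\Z$. Let $\chi^j$ be \eqref{slope} for type $G^j$. At each point of $\mathcal E$ under consideration, $\chi^1$ or $\chi^2$ is nonzero in $L^2$. After mixing, $\chi_1$ becomes a positive function of $z_1$ times
\begin{equation}\label{mix}
\chi_1+\sum_{j=1}^2\sum_{l=1}^N\lambda_{jl}e^{lz_1}\chi^j .
\end{equation}

Consider the relatively open subset of $\mathcal E$ where $\chi^1\ne0$ in $L^2$. There the functions $e^{lz_1}\chi^1$ are linearly independent, because a nonzero exponential polynomial has finitely many zeros and $z_1$ has no atoms. Fix $(\lambda_{2l})_l$. If \eqref{mix} vanishes, then $(\lambda_{1l})_l$ equals the least squares solution, which is locally H\"older of order $s\wedge1$ in $(\tau,e)$. The set of these solutions has Hausdorff dimension at most $\ell/(s\wedge1)$. It is Lebesgue-null once $N>\ell/(s\wedge1)$. Apply Fubini's theorem, and repeat with the two types interchanged.

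Finally, Condition R says that the continuous function $\|\chi_0\|_{L^2}+\|\chi_1\|_{L^2}$ has a positive minimum on $\mathcal E$. Since $k_d$ is bounded, this survives small changes of $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:five}]
Suppose $\vartheta_n=\theta+\tau_n(c_n,b_n)$ are observationally equivalent to $\theta$, where $\tau_n\downarrow0$ and $(c_n,b_n)$ converges to a unit vector $(c,b)$. Fix $W$ outside a null set, and put $e_j=x_{j+1,j}'b$ for $j=1,\dots,4$. I show that $c=e_1=\dots=e_4=0$, which contradicts (b).

Let $S_d^n$ and $S_*^n$ be the three points computed with $\vartheta_n$. Suppose a linear combination of history probabilities vanishes for every type at one of the three points. By continuity and (c), its observed value vanishes at the corresponding point for $\vartheta_n$, for large $n$.

If $\gamma=0$, apply this to $P_{01d}-P_{10d}$ at $S_d^n$. As in the proof of Theorem \ref{T:id}, it gives $c_n=0$. Then $P(y_t=1)$ does not depend on $t$ at $S_0^n$, so the true $w_t$ are all equal there and each $e_j$ is zero. From now on let $\gamma\ne0$.

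At $S_d^n$, the true values of $(w_2+\gamma d-\bar w,\,w_{32},\,w_{43},\,w_{54})$ are
\[
-\tau_n\,\big(e_1+c(d-y_0),\,e_2,\,e_3,\,e_4\big)+o(\tau_n).
\]
The same holds at $S_*^n$ with $d=1$, except that the last entry is $w_{54}-\gamma=-\tau_n(e_4-c)+o(\tau_n)$. Divide the observed equality by $-\tau_n$. By (a), bounded convergence and continuity in total variation, the directional derivative of the combination has mean zero at the limit point. Below, $\E$ denotes the mean over types at the point in question.

Put $A=G(w_2)$, $B=G(w_2+\gamma)$, $g_0=g(w_2)$ and $g_1=g(w_2+\gamma)$. Window $j\in\{1,2,3\}$ consists of periods $j,j+1,j+2$. When it is entered from state $d$, the contrast $D_d$ between the choices $01d$ and $10d$ vanishes. At $S_d$, window 1 behaves as if entered from state $d$, and at $S_*$ as if entered from state 1. By Lemma \ref{L:key}, the derivatives of these contrasts along increments $(a_1,a_2)$ are
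\begin{align*}
\dot D_0(a_1,a_2)&=(1-B)g_0\,(a_1+Aa_2)-A(1-A)g_1\,a_2,\\
\dot D_1(a_1,a_2)&=Ag_1\,(a_1+(1-B)a_2)-B(1-B)g_0\,a_2 .
\end{align*}
Specifying choices outside the window multiplies the contrast by their probability.

\emph{Step 1: $c=0$ and the increments are geometric.} At $S_d$, set both choices outside the window equal to $d$. The multiplier is $(1-A)^2$ for $d=0$ and $B^2$ for $d=1$, the same for all three windows. Hence
\[
e_1+c(d-y_0)=\rho_de_2,\qquad e_2=\rho_de_3,\qquad e_3=\rho_de_4 .
\]
Here $\rho_d>-1$, because $\dot D_d(a_1,a_2)=k_{d1}(a_1+a_2)-k_{d2}a_2$. If $e_4=0$, all $e_j$ and $c$ vanish, as required. Suppose $e_4\ne0$. Then $\rho_0=\rho_1=:\rho$, so $c=0$ and $e_j=\rho^{4-j}e_4$. Write $\dot D_d$ for $\dot D_d(\rho,1)$.

\emph{Step 2: $\rho$ has the sign of $\gamma$.} Work at $S_0$. Window 3 preceded by the choices $10$ gives $\E[A(1-B)\dot D_0]=0$. Window 3 preceded by $01$ gives $\E[A(1-A)\dot D_1]=0$. Window 1 followed by $y_4=1$ gives $\rho^2\E[A\dot D_0]=0$, and hence $\rho\,\E[A\dot D_0]=0$. Adding the three equations,
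\[
0=\E\big[A\{(\rho+1-B)\dot D_0+(1-A)\dot D_1\}\big]=(1+\rho)\,\E\big[A(1-B)g_0\,(\rho+A-B)\big].
\]
So $\rho$ is a weighted mean of $B-A$. It is nonzero and has the sign of $\gamma$.

\emph{Step 3: $\rho$ has the opposite sign.} Work at $S_*$, where $G(w_5)=B$. Window 1 followed by $y_4=1$ has multiplier $B$. Followed by $(y_4,y_5)=(0,1)$, it has multiplier $(1-B)B$. Subtracting and using $\rho\ne0$ gives $\E[B^2\dot D_1]=0$.

With $G_{tj}=G(w_t+\gamma j)$, the left side of \eqref{new} is $p\,\Phi$, where
\begin{align*}
\Phi={}&\{(1-G_{21})G_{30}(1-G_{41})-G_{21}(1-G_{31})(1-G_{40})\}G_{50}\\
&-(1-G_{21})G_{30}G_{41}+G_{21}G_{31}(1-G_{41}).
\end{align*}
At $S_*$ we have $G_{30}=G_{40}=A$ and $p=G_{21}=G_{31}=G_{41}=G_{50}=B$. Therefore
\[
\Phi=B(1-B)\{A(1-B)-B(1-A)-A+B\}=0,
\]
which proves \eqref{new}. The partial derivatives of $\Phi$ with respect to $G_{21},G_{31},G_{41},G_{50}$ are
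\[
AB,\qquad B-AB^2,\qquad AB^2-A-B^2,\qquad (1-B)(A-B).
\]
Those with respect to $G_{30}$ and $G_{40}$ are $-B^2(1-B)$ and $B^2(1-B)$. The directional derivative is therefore
\begin{align*}
\dot\Phi&=-g_1\{ABe_2+(AB+B-AB^2)e_3+(1-B)(B-A)e_4\}+B^2(1-B)g_0e_3\\
&=-B\dot D_1(e_2,e_3)-g_1\{Be_3+(1-B)(B-A)e_4\}.
\end{align*}
Now $\E[B\dot\Phi]=0$ and $\dot D_1(e_2,e_3)=\rho e_4\dot D_1$. Using $\E[B^2\dot D_1]=0$, we get
\[
\E\big[Bg_1\{B\rho+(1-B)(B-A)\}\big]=0 .
\]
So $\rho$ has the sign of $-\gamma$. This contradicts Step 2, and hence $e_4=0$.
\end{proof}

\section{Proofs of Lemma \ref{L:inst} and Theorem \ref{T:rate} (Estimation)}

\begin{proof}[Proof of Lemma \ref{L:inst}]
At each $(\tau,e)\in\mathcal E$, one of the bounded functions $f(-J_d(\theta+\tau e)|W)\chi_d$ is nonzero in $L^2$. Since $W$ is bounded, this function is not orthogonal to some monomial in $W$. By continuity the same monomial works nearby, and finitely many such neighborhoods cover $\mathcal E$. If $\psi$ spans these monomials, then $\|M(\theta+\tau e)e\|$ is continuous and positive on $\mathcal E$. Its minimum serves as $c_0$.
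\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rate}]
The bounds leading to (i) are uniform over $\mathcal P$. Put $\phi_d=f\kappa_d$. For small $h$, a change of variables gives
\[
\E\hat m_d(\vartheta)=\E\Big[\psi\int K(\nu)\,\phi_d(W,h\nu-J_d\vartheta)'\{h\nu+J_d(\theta-\vartheta)\}\,d\nu\Big].
\]
In the term containing $h\nu$, expand $\phi_d$ to order $\lceil s\rceil-1$. By B2 the polynomial part integrates to zero. Hence, uniformly on $\Theta$,
\begin{equation}\label{bias}
\E\hat m(\vartheta)=m(\vartheta)+O(h^{s+1})+O(h^{s\wedge1})\|\vartheta-\theta\| .
\end{equation}

The summands of $\partial\hat m/\partial\vartheta'$ are bounded by $Ch^{-3}$ and have variance at most $Ch^{-4}$. They are Lipschitz in $\vartheta$ with constant $Ch^{-4}$. Apply Bernstein's inequality on a grid of mesh $h^5$. The probability of a deviation larger than a fixed $\eta$ somewhere on the grid is at most $Ch^{-5\ell}\exp(-nh^4\eta^2/C)$. In both (i) and (ii), $nh^4/\log n\to\infty$, so
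\begin{equation}\label{der}
\sup_\Theta\|\partial\hat m/\partial\vartheta'-\E\,\partial\hat m/\partial\vartheta'\|=o_p(1).
\end{equation}
Put $\xi_n=\hat m(\theta)-\E\hat m(\theta)=O_p((nh^2)^{-1/2})$. Since $\Theta$ is convex, \eqref{bias} and \eqref{der} give, uniformly on $\Theta$,
\begin{equation}\label{exp}
\hat m(\vartheta)=\xi_n+m(\vartheta)+O(h^{s+1})+o_p(1)\|\vartheta-\theta\| .
\end{equation}
By definition of the estimator, $\|\hat m(\hat\theta_n)\|\le C\|\hat m(\theta)\|$. With B4 this yields
\[
(c_0-o_p(1))\|\hat\theta_n-\theta\|\le C(\|\xi_n\|+h^{s+1}),
\]
which proves (i).

For (ii), note that $Y_0Y_1=0$ and that the summands of $\sqrt{nh^2}\,\xi_n$ are bounded by $C/\sqrt{nh^2}$. The Lindeberg theorem gives $\sqrt{nh^2}\,\xi_n\overset d\to N(0,\Sigma)$. The matrix $\Sigma$ is nonsingular by B3, and $M$ has full column rank by B4. By \eqref{exp}, uniformly for bounded $a$,
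\[
\sqrt{nh^2}\,\hat m\big(\theta+a/\sqrt{nh^2}\big)=\sqrt{nh^2}\,\xi_n-Ma+o_p(1).
\]
The $\Omega$-norm of the leading term is minimized at $a_n^*=(M'\Omega M)^{-1}M'\Omega\sqrt{nh^2}\,\xi_n$. Let $a_n=\sqrt{nh^2}(\hat\theta_n-\theta)$, which is $O_p(1)$. Comparing the criterion at $a_n$ and $a_n^*$ gives $(a_n-a_n^*)'M'\Omega M(a_n-a_n^*)=o_p(1)$. The normal limit follows.

Next, $\|\hat\theta_n-\theta\|=o_p(h)$, because $nh^4\to\infty$. For $\|\vartheta-\theta\|=o(h)$, the same change of variables and $\int\nu\,\nabla K(\nu)'d\nu=-I$ give $\E\,\partial\hat m(\vartheta)/\partial\vartheta'\to-M$. With \eqref{der}, this proves consistency for $M$. Chebyshev's inequality gives $\hat\Sigma(\theta)\overset p\to\Sigma$. The Lipschitz property and compact support of $K^2$ give $\hat\Sigma(\hat\theta_n)-\hat\Sigma(\theta)=O_p(\|\hat\theta_n-\theta\|/h)=o_p(1)$.

Part (iii) follows from \eqref{bias} at $\theta$ and the limits of $\xi_n$ and $\hat\Sigma(\theta)$. None of these uses B4.
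\end{proof}

\section{Proofs of Theorems \ref{T:sharp}, \ref{T:full} and \ref{T:lower} (Sharpness and Optimality)}

Call a type \emph{smooth} if its density is positive and has bounded derivatives of all orders.

\begin{lemma}\label{L:ind}
Fix $\gamma\ne0$ and $(\bar w,w_2,w_3)$, and regard the following as functions of a smooth type.
\begin{enumerate}
\item[(i)] The eight history probabilities are linearly independent unless $U_d(\theta)=0$ for some $d$. In that case the only relation is $D_d=0$.
\item[(ii)] The ten entries of $\varphi$ are linearly independent.
\item[(iii)] For any compact set of $(\bar w,w_2,w_3)$, there are finitely many smooth types $G^j$ such that $\sum_j\varphi(G^j)\varphi(G^j)'$ is positive definite on that set.
\end{enumerate}
\end{lemma}

\begin{proof}
The values of $G$ and $g$ at distinct points range over an open set. We may therefore treat them as independent indeterminates, one for each distinct point. Since $u_1-u_0=\gamma\ne0$, at most one $u_d$ is zero.

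(i) The span $\mathcal L$ of the history probabilities is generated by $1$, $p$, $(1-p)q_0$, $pq_1$ and the four $P_{y_1y_21}$. The cubic parts of the last four are $\pm pq_{y_1}r_{y_2}$. If $v\ne0$, these are distinct monomials, so all eight generators are independent.

If $v=0$, replace $P_{101}$ by $D_1=q_0(q_1-p)$. The other three cubic parts are distinct. If $p\notin\{q_0,q_1\}$, the quadratic parts $pq_0$, $pq_1$ and $q_0(q_1-p)$ are independent, and $\dim\mathcal L=8$. If $p=q_d$, then $D_d=0$ and the seven generators other than $D_1$ remain independent.

(ii) The first six entries of $\varphi$, together with $D_0$ and $D_1$, span $\mathcal L$.

Suppose $v\ne0$. Since $vk_{d2}=D_d-u_dk_{d1}$, it suffices to show that $k_{01}$ and $k_{11}$ are independent modulo $\mathcal L$. Both have degree at most two, so a relation cannot involve the four cubic generators. If $u_0u_1\ne0$, their quadratic parts are nonzero multiples of $r_1(r_0-p)$ and $r_0(r_1-p)$. Cancelling $r_0r_1$ leaves a multiple of $p(r_1-r_0)$, which is not in the span of $pq_0$ and $pq_1$. If $u_d=0$, then only $k_{d1}$ contains a value of $g$, so it cannot enter a relation. The quadratic part of $k_{1-d,1}$ is then again a nonzero multiple of $p(r_1-r_0)$.

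Suppose $v=0$, and put $g_j=g(w_2+\gamma j)$. Then
\[
k_{02}=(1-p)(1-q_1)g_0+p(1-q_0)g_1,\qquad k_{12}=(1-p)q_1g_0+pq_0g_1 .
\]
Also $k_{d1}=D_d/u_d$ if $u_d\ne0$, and $k_{d1}=r_{1-d,d}\,g_d$ if $u_d=0$. So at least one $g_j$ occurs only in $k_{02}$ and $k_{12}$. Its two coefficients there are linearly independent polynomials, so neither function can enter a relation. Then a $k_{d1}$ that contains $g_d$ cannot enter either. The remaining entries are independent by (i).

(iii) By (ii), at each point some ten types have linearly independent vectors $\varphi$. The same types work in a neighborhood. Take a finite subcover.
\end{proof}

\begin{lemma}[Reweighting]\label{L:rew}
Suppose the structure is rich, and let $0<s'\le s$. Given $\vartheta$ and measurable functions $\tilde\kappa_0,\tilde\kappa_1$, put
\[
\eta=\|\vartheta-\theta\|+\max_d\sup_W\|\tilde\kappa_d-\kappa_d\|_{s'} .
\]
If $\eta$ is small enough, there is a conditional density $\tilde\pi$ with $\int\|\tilde\pi-\pi\|_{s'}\,d\mu\le C\eta$ and the following property. The structure with coefficient $\vartheta$, density $\tilde\pi$, and the original $F_{\epsilon|\alpha}$ and law of $(W,Z)$ has $\tilde\kappa_d$ in place of $\kappa_d$. It leaves the conditional probabilities of $001$, $010$, $011$, $110$ and $111$ unchanged.
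\end{lemma}

\begin{proof}
Let $\varphi_\vartheta$ be $\varphi$ computed with coefficient $\vartheta$. The bound on $\|g_\alpha\|_{s+1}$ gives $\|\varphi_\vartheta-\varphi_\theta\|_{s'}\le C\|\vartheta-\theta\|$. So for small $\eta$, the matrix $\Gamma=\int\varphi_\vartheta\varphi_\vartheta'\pi\,d\mu$ has eigenvalues bounded away from zero, and $\|\Gamma^{-1}\|_{s'}\le C$. Let $t^*$ consist of the first six entries of $\int\varphi_\theta\pi\,d\mu$, followed by $\tilde\kappa_0$ and $\tilde\kappa_1$. Put
\[
\tilde\pi=\pi\Big\{1+\varphi_\vartheta'\Gamma^{-1}\Big(t^*-\int\varphi_\vartheta\pi\,d\mu\Big)\Big\}.
\]
The factor in braces is within $C\eta$ of one in $\|\cdot\|_{s'}$, so $\tilde\pi\ge0$ and the stated bound holds. By construction $\int\varphi_\vartheta\tilde\pi\,d\mu=t^*$. The first entry of this identity shows that $\tilde\pi$ integrates to one.
\end{proof}

In the new structure, the conditional mean of $Y_d$ is $\tilde\Delta_d=\tilde\kappa_d'U_d(\vartheta)$. The two structures therefore generate the same distribution wherever $\tilde\Delta_d=\Delta_d$ for both $d$. For $\vartheta=\theta+\delta e$ with $\|e\|=1$, we have
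\begin{equation}\label{shift}
\Delta_d=\kappa_d'U_d(\vartheta)-\delta\,\sigma_d,\qquad \sigma_d(\zeta):=\kappa_d(W,\zeta)'J_de .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Necessity of \eqref{mom} is part of Theorem \ref{T:id}. Conversely, let $\vartheta=\theta+\delta e$ satisfy \eqref{mom}, with $\delta>0$. By \eqref{shift}, $\sigma_d$ vanishes at $\zeta^*=-J_d\vartheta$. Put
\[
\tilde\kappa_d(\zeta)=\kappa_d(\zeta)-\delta\int_0^1\nabla\sigma_d(\zeta^*+\tau(\zeta-\zeta^*))\,d\tau .
\]
Then $\tilde\kappa_d'U_d(\vartheta)=\Delta_d$ and $\|\tilde\kappa_d-\kappa_d\|_{s-1}\le C\delta$. For small $\delta$, Lemma \ref{L:rew} gives the required structure.

For the example, take $y_0=z_1=0$, $x_t=\one\{t=3\}$ and $\gamma\ne0$, with $Z$ uniform on a large ball $\Z$. Take $e=(0,1)$, so that $J_de=(1,-1)'$. For a type $G$, let $V(G,\tau)\in\mathbb R^2$ have entries $k_{d1}-k_{d2}$, evaluated at $\zeta=-J_d(\theta+\tau e)$ for $d=0,1$. At $\tau=0$ these entries are
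\[
G(0)\{(1-G(\gamma))g(0)-(1-G(0))g(\gamma)\},\qquad (1-G(0))\{G(-\gamma)g(0)-G(0)g(-\gamma)\}.
\]
Their signs can be chosen separately through $g(\gamma)$ and $g(-\gamma)$. Take four smooth types with the four sign patterns, together with the types of Lemma \ref{L:ind}(iii).

Zero is interior to the convex hull of the vectors $V(G^j,0)$. So the system
\[
\sum_j\lambda_j=1,\qquad \sum_j\lambda_jV(G^j,\tau)=0
\]
has full row rank and a strictly positive solution at $\tau=0$. This solution extends smoothly to small $\tau$. Extend $\lambda(\tau)$ further to a smooth probability vector on $\mathbb R$ with entries bounded away from zero, and give type $G^j$ the weight $\lambda_j(\zeta_2-\beta)$. The structure is rich. Both points $-J_d(\theta+\tau e)$ have second coordinate $\beta+\tau$, so $\theta+\tau e$ satisfies \eqref{mom} for all small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lower}]
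Start from the rich structure, with coefficient $\theta$. Put $h=n^{-1/(2s+4)}$, $\delta=\varepsilon h^{s+1}$ and $\vartheta_n=\theta+\delta e$, where $\varepsilon$ is small and fixed. Let $\iota:\mathbb R^2\to[0,1]$ be smooth, equal to zero near the origin, and equal to one outside the unit ball. The function $\Psi(\nu)=\iota(\nu)\nu/\|\nu\|^2$ is bounded and has bounded derivatives of all orders. Put
\[
\tilde\kappa_d=\kappa_d-\delta\,\sigma_d\,h^{-1}\Psi\big(U_d(\vartheta_n)/h\big).
\]
Then $\|\tilde\kappa_d-\kappa_d\|_s\le C\delta h^{-s-1}=C\varepsilon$, and $\sup\|\tilde\kappa_d-\kappa_d\|\le C\delta/h\to0$. For small $\varepsilon$ and large $n$, Lemma \ref{L:rew} gives a structure with coefficient $\vartheta_n$ that satisfies A4 with the constant $L$.

This structure also satisfies B4 for large $n$. Its moment is $\tilde M(\vartheta)(\vartheta_n-\vartheta)$, and $\tilde M\to M$ uniformly on $\Theta$. Along any subsequence on which $\vartheta\to\bar\vartheta$ and the direction of $\vartheta_n-\vartheta$ converges to $\bar e$, the ratio in B4 tends to $\|M(\bar\vartheta)\bar e\|$. Either $\bar\vartheta=\theta$, or $\bar e$ is the direction of $\theta-\bar\vartheta$. In both cases the limit is at least the constant of the original structure, which exceeds $c_0$.

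By \eqref{shift},
\[
\tilde\Delta_d-\Delta_d=\delta\,\sigma_d\,\{1-\iota(U_d(\vartheta_n)/h)\}.
\]
So the conditional history probabilities change by at most $C\delta$, and only on an event of probability at most $Ch^2$. The original probabilities are bounded away from zero. Indeed, each $P_y$ equals $a'\varphi$ with $\|a\|\ge1$, so $\int P_y\pi\,d\mu\ge\int(a'\varphi)^2\pi\,d\mu$, which is bounded below by richness.

The $\chi^2$ divergence for one observation is therefore at most $C\delta^2h^2=C\varepsilon^2/n$. For small $\varepsilon$, the total variation distance between the two laws of the sample is at most $1/2$. The two values of $e'\theta$ differ by $\delta=\varepsilon\rho_n$. Hence any estimator errs by at least $\delta/2$, with probability at least $1/4$, under one of the two structures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:full}]
Here $\gamma=1$. For $\mathbf w=(\bar w,w_2,w_3)$, let $\mathcal K(\mathbf w)$ be the closed convex hull of the vectors of history probabilities over smooth types. It depends only on the weak ordering of $\bar w$, $w_2$, $w_2+1$, $w_3$ and $w_3+1$. The strict orderings define finitely many open cells. On each wall between cells, one of $w_2-\bar w$, $w_3-\bar w$ and $w_3-w_2$ takes an integer value. If $\mathbf w^*$ lies in the closure of the cell of $\mathbf w$, then $\mathcal K(\mathbf w^*)\subset\mathcal K(\mathbf w)$. Interiors and balls below are relative to the hyperplane in which probabilities sum to one.

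\emph{Step 1: if $\mathbf w$ and $\mathbf w'=\mathbf w+(0,0,\eta)$ lie in open cells and $0<\eta<1$, then the interiors of $\mathcal K(\mathbf w)$ and $\mathcal K(\mathbf w')$ meet.}

The segment from $\mathbf w$ to $\mathbf w'$ crosses at most one wall of $w_3-\bar w$ and at most one wall of $w_3-w_2$. If it crosses fewer than two walls, let $\mathbf w^*$ be the crossing point, or $\mathbf w$ if there is none. If it crosses two, take $\mathbf w^*$ in their intersection. In the latter case each of the three differences, at $\mathbf w$ and at $\mathbf w'$, is at distance less than one from its integer value at $\mathbf w^*$. So in every case $\mathbf w^*$ lies in the closure of both cells.

By Lemma \ref{L:ind}(i), $\mathcal K(\mathbf w^*)$ has nonempty interior unless the two walls are $u_d=0$ and $v=0$. In that remaining case it spans the hyperplane $D_d=0$. We then have $u_d<0<v$ at $\mathbf w$ and $v<0<u_d$ at $\mathbf w'$. By \eqref{key}, both hulls contain a point with $D_d>0$:
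\begin{itemize}
\item for $\mathbf w$, take $p=q_d=r_d$ and $q_{1-d}$ slightly above $r_{1-d}$;
\item for $\mathbf w'$, take $q_{1-d}=r_{1-d}$ and $r_d$ slightly above $p=q_d$.
\end{itemize}
So both hulls contain a half-ball on the side $D_d>0$, centered at a relative interior point of $\mathcal K(\mathbf w^*)$.

\emph{Step 2: the structures.} For almost every value of $y_0$ and the covariates, the two coefficient vectors give points $\mathbf w$ and $\mathbf w'$ as in Step 1, with $\eta=x_3/3$. For each of the finitely many pairs of cells, fix a vector $P^*$ interior to both hulls. These vectors define the observed distribution. Choose $\varepsilon>0$ so that the ball of radius $3\varepsilon$ around each $P^*$ lies in both hulls.

Fix either coefficient vector. Up to a null set, partition the values of $y_0$ and the covariates into countably many small bounded boxes. Choose them so that on each box the pair of cells is constant and the five arguments of $G$ stay in five disjoint closed intervals. The ball of radius $2\varepsilon$ around $P^*$ lies in the convex hull of the history probabilities of finitely many strictly ordered vectors $(p,q_0,q_1,r_0,r_1)$. For each such vector, take a smooth type that is uniformly close to its entries on the five intervals. Then, throughout the box, the convex hull generated by these types contains the ball of radius $\varepsilon$ around $P^*$.

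Label the types from all boxes by $\alpha=1,2,\dots$. Let $Q$ be the vector of history probabilities when type $\alpha$ has weight $2^{-\alpha}$. For a small fixed $\varepsilon_0>0$, the vector $(P^*-\varepsilon_0Q)/(1-\varepsilon_0)$ is always within $\varepsilon$ of $P^*$. Write it as a mixture of the types of the current box, with the weights $\omega_\alpha$ of minimum norm, which are measurable. Then
\[
\pi(\alpha|\cdot)=\varepsilon_02^{-\alpha}+(1-\varepsilon_0)\omega_\alpha
\]
generates $P^*$.

It remains to check the assumptions of DOY. Their A1 holds by construction, and their A5 holds after rescaling. Outside its own bounded box, each type has constant positive weight. So $z_2$ has full support given $\alpha$ and the other variables, which is their A2. For the same reason, $z_{31}$ is $N(0,2)$ given $\alpha$, $x_{31}$ and $|z_2|>\sigma$ once $\sigma$ is large, which is their A3. Their A4 holds because the covariates are independent and every history has positive probability.
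\end{proof}

\end{document}
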